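\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{ex}{Example}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}

\begin{document}

\title{The waste of Random Fit bin packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the average-case behavior of Random Fit, the online bin packing rule of Albers and Mitzenmacher that puts each item in a bin chosen uniformly among those that can hold it. For $n$ items uniform on $(0,1]$, the wasted space is asymptotic to $n/(4\ln n)$, and no symmetric size distribution is asymptotically worse. For discrete sizes, the expected waste has order $n^{1-1/\lceil k/2\rceil}$ under $U\{k-1,k\}$ and $U\{k,k\}$, and converges to a limit of size $(k/2)^{k/2+O(1)}$ under $U\{k-2,k\}$.
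\end{abstract}

\maketitle

\section{Introduction}

In online bin packing, items with sizes in $(0,1]$ arrive one at a time, and each must be assigned at once to a bin of unit capacity. The usual greedy rules open a new bin only when the incoming item fits nowhere else, and differ in their choice among the bins where it fits: First Fit takes the oldest one, and Best Fit the fullest one. When the sizes are independent and identically distributed, a rule is judged by its \emph{waste}, the total empty space in the bins used by the first $n$ items. The standard test cases are the uniform law $U(0,1]$ and the uniform laws $U\{j,k\}$ on $\{1/k,\dots,j/k\}$.

Under $U(0,1]$, the expected waste of an optimal offline packing is $\Theta(\sqrt n)$, see \cite{Lue82}. In \cite{BJLMM84}, First Fit was shown to have sublinear waste, and its exact order $n^{2/3}$ was then obtained in \cite{Sho86,CJSW97}. For Best Fit the order is $\sqrt n\,(\ln n)^{3/4}$, by a reduction to planar matching \cite{Sho86,LS89}. Discrete laws can behave quite differently from continuous ones \cite{CCG02}. It is shown in \cite{CJSW97} that First Fit wastes $\Theta(\sqrt{nk})$ under $U\{k-1,k\}$ as long as $k=O(n^{1/3})$. In \cite{KRS98}, Best Fit is proven to be \emph{stable} under $U\{k-2,k\}$, in the sense that its expected waste stays bounded, whereas \cite{KM02} exhibits ratios $j/k$ for which its waste is linear.

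In \cite{AM00}, Albers and Mitzenmacher introduced a third greedy rule, \emph{Random Fit}, which chooses uniformly among the bins where the item fits. They proved that it is stable under $U\{k-2,k\}$, and adapted this analysis to prove the same for First Fit. They also gave worst-case bounds, and first results under $U\{k-1,k\}$ and $U\{k,k\}$. To our knowledge, however, the order of the waste of Random Fit has remained unknown for these two families, and under $U(0,1]$ it has not even been decided whether the waste is sublinear. The dependence on $k$ of the bounded waste under $U\{k-2,k\}$ has not been determined either.

The present article answers these questions. Under $U(0,1]$, Random Fit is asymptotically optimal, but only just: its waste is asymptotic to $n/(4\ln n)$. Under $U\{k-1,k\}$ and $U\{k,k\}$ the growth exponent is $1-1/\lceil k/2\rceil$, which exceeds that of First Fit as soon as $k\ge5$, and a single formula describes the passage from the discrete to the continuous case. Under $U\{k-2,k\}$, the stationary waste is super-exponential in $k$. Informally, the three facts have the same cause. A uniformly chosen bin is a tight fit only if tight fits are far more numerous than loose ones. The number of bins with a given free space must therefore fall off geometrically as this space grows, and the total number of bins limits the rate of this decay.

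Our upper bounds treat the packing as a matching system. If there are finitely many sizes, all above $1/3$, Random Fit is a stochastic matching model \cite{MM16} run under the Random policy of \cite{BGM13}, in which two sizes are compatible when their sum is at most one. Sizes up to $1/2$ are then compatible with themselves, so that the model is one on a multigraph, as in \cite{BMMR21}. We use a device from the latter reference: a self-compatible class holds at most one waiting item, and can be given a separate linear term in a Lyapunov function. The other terms of our function are convex in the ratios between bin counts and a geometric profile. They are akin to the entropy-like functions used in \cite{SZ15} for randomized packing with departures. Our lower bounds rest on a weighting of the items of each bin, a classical tool of worst-case analysis \cite{JDUGG74}.

Section \ref{sec:prelim} fixes the notation and Section \ref{sec:model} defines the model. The results are stated in Section \ref{sec:results} and illustrated in Section \ref{sec:examples}. Sections \ref{sec:upper}, \ref{sec:sharp} and \ref{sec:remaining} contain the proofs.

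\section{Preliminary}\label{sec:prelim}

\subsection*{General notation}
We write $x^+=\max(x,0)$, and $a\sim b$ if $a/b\to1$. For numbers $(s_j)$ and a set $A$ of indices, we let $s(A)=\sum_{j\in A}s_j$. For a set $C$ of reals, $1-C=\{1-x:x\in C\}$. The derivative of $\ln(e^u-1)$ lies between $0$ and $1+1/u$. Hence, for positive $u$ and $v$,
\begin{equation}\label{eq:elem}
u-v\to0\ \text{ and }\ u\sim v\quad\Longrightarrow\quad e^u-1\sim e^v-1.
\end{equation}

\subsection*{Size distributions}
A \emph{law} is a probability measure $\mu$ on $(0,1]$.

\begin{definition}
A law is \emph{symmetric} if its restriction to $(0,1)$ is invariant under the map $x\mapsto1-x$.
\end{definition}

An atom at $1$ is allowed, so that $U(0,1]$, $U\{k-1,k\}$ and $U\{k,k\}$ are all symmetric. A size is \emph{small} if it is less than $1/2$, and \emph{large} if it is greater than $1/2$. Among the positive multiples of $1/k$ there are $\lceil k/2\rceil-1$ small sizes.

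\section{The model}\label{sec:model}

\subsection{Random Fit}
Let $X_1,X_2,\dots$ be independent sizes of law $\mu$. The \emph{gap} of a bin is one minus its content. Initially no bin is open, and item $t$ is packed as follows:
\begin{itemize}
\item if some open bins have gap at least $X_t$, it joins one of them, chosen uniformly at random;
\item otherwise it opens a new bin, whose gap is $1-X_t$.
\end{itemize}
We denote by $\F_t$ the history up to the packing of item $t$, and by $B_t$ the number of bins at that time. The \emph{waste} is the sum of all gaps,
\[
W_t=B_t-(X_1+\dots+X_t).
\]

\subsection{Gaps}
For $y>0$, let $N_t(y)$ be the number of bins with gap at least $y$ at time $t$. We have $N_t(y)\le t$ and $yN_t(y)\le W_t$. The bins that are at most half full play the part of a self-compatible class:

\begin{lemma}\label{lem:one}
For all $t$, $N_t(1/2)\le1$.
\end{lemma}

\begin{proof}
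Suppose that two bins have gap at least $1/2$. The first item of the younger one has size at most $1/2$. Gaps never increase, so this item fitted in the older bin when it arrived, a contradiction.
\end{proof}

\subsection{Drift of the waste}
Let $M_t<1$ be the largest gap at time $t$, with $M_0=0$, and set
\[
a_t=\mu\bigl((M_t,1)\bigr)-\mu\bigl((0,M_t]\bigr).
\]
Item $t+1$ opens a bin exactly when $X_{t+1}>M_t$. Therefore
\begin{equation}\label{eq:driftW}
2\,\E[W_{t+1}-W_t\mid\F_t]=a_t+\gamma,\qquad \gamma=\mu\bigl((0,1)\bigr)+2\mu(\{1\})-2\,\E X_1 .
\end{equation}
We have $\gamma=0$ for symmetric laws, and $\gamma=1/k$ for $U\{k-2,k\}$.

\section{Main results}\label{sec:results}

We begin with an upper bound that holds uniformly over symmetric laws.

\begin{proposition}\label{prop:upper}
There is an absolute constant $C$ such that, for every symmetric law and every $n\ge3$,
\[
\max_{t\le n}\E W_t\le\frac{n}{4\ln n}+C\,\frac{n\ln\ln n}{(\ln n)^2}.
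\]
\end{proposition}

\noindent The proof is in Section \ref{sec:upper}. Since $\E X_1\ge1/2$, it follows that the expected number of bins used by Random Fit is asymptotic to that of an optimal packing.

The uniform law attains this bound. To state this together with its discrete version, define
\[
w(n,k)=\frac{n}{2k\left(n^{1/\lceil k/2\rceil}-1\right)}\quad(3\le k<\infty),\qquad w(n,\infty)=\frac{n}{4\ln n}.
\]

\begin{theorem}\label{thm:sharp}
Let $\mu$ be $U\{k-1,k\}$ or $U\{k,k\}$ if $k<\infty$, and $U(0,1]$ if $k=\infty$. Then
\[
\E\left|\frac{W_n}{w(n,k)}-1\right|\longrightarrow0\qquad\text{as }\min(n,k)\to\infty .
\]
In particular, under $U(0,1]$, the ratio $(W_n\ln n)/n$ converges to $1/4$ in $L^1$.
\end{theorem}

\noindent No relation between $n$ and $k$ is assumed. Section \ref{sec:sharp} is devoted to the proof. For a fixed law, we have the following orders of growth.

\begin{theorem}\label{thm:fixed}
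Let $\mu$ be a fixed symmetric law, and let $n\to\infty$.
\begin{enumerate}
\item[(i)] If $\mu$ has finite support, with exactly $m\ge1$ small sizes, then
\[\E W_n=\Theta\bigl(n^{m/(m+1)}\bigr).\]
In particular, $\E W_n=\Theta\bigl(n^{1-1/\lceil k/2\rceil}\bigr)$ under $U\{k-1,k\}$ and $U\{k,k\}$, for each $k\ge3$.
\item[(ii)] If $\mu$ dominates a positive multiple of Lebesgue measure on some non-empty open interval, then $\E W_n=\Theta(n/\ln n)$.
\end{enumerate}
\end{theorem}

The last result concerns the stable family. That the waste is bounded there is due to \cite{AM00}; what is new is its size.

\begin{theorem}\label{thm:stable}
There are absolute constants $c,C>0$ such that the following holds. Let $k\ge5$, $m=\lceil k/2\rceil-1$ and $\mu=U\{k-2,k\}$. Then $\E W_n$ converges, and
\[
c\,k^{-2}\left(\frac k2\right)^m\le\lim_{n\to\infty}\E W_n\le C\,k^{3}\left(\frac k2\right)^m .
\]
\end{theorem}

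\noindent Theorems \ref{thm:fixed} and \ref{thm:stable} are established in Section \ref{sec:remaining}. We do not determine the leading constants in the former, nor the exact power of $k$ in the latter.

\section{A few examples}\label{sec:examples}

\begin{ex}\rm
Under $U\{4,5\}$ there are two small sizes, and the expected waste has order $n^{2/3}$. Under $U\{9,10\}$ there are four, and the order is $n^{4/5}$. First Fit wastes $\Theta(\sqrt n)$ in both cases.
\end{ex}

\begin{ex}\rm
Let $\mu=U\{k,k\}$ with $k\sim c\ln n$. Theorem \ref{thm:sharp} gives
\[
\E W_n\sim\frac{1}{2c\,(e^{2/c}-1)}\cdot\frac{n}{\ln n}.
\]
The constant tends to $1/4$ as $c\to\infty$. So Random Fit reaches its continuous behavior with only logarithmically many sizes, whereas First Fit needs about $n^{1/3}$ of them.
\end{ex}

\begin{ex}\rm
Let $\mu$ be uniform on $[0.4,0.6]$. No bin holds three items, and Random Fit simply pairs each arrival with a uniformly chosen compatible single item, if there is one. The number of single items is $2B_n-n$, and its mean is $2\,\E W_n$. By Theorem \ref{thm:fixed}(ii), this mean has order $n/\ln n$.
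\end{ex}

\section{Proof of Proposition \ref{prop:upper}}\label{sec:upper}

We prove a drift inequality in a form that will serve for all our upper bounds.

\subsection{A Lyapunov function}

\begin{definition}
A \emph{grid} for $\mu$ consists of disjoint intervals $C_1,\dots,C_{m+1}$, called \emph{cells} and listed from left to right, such that:
\begin{itemize}
\item $C_{m+1}=[1/2,1)$, and the union of the cells is an interval $I\subset(0,1)$;
\item almost surely on $\{X_1<1\}$, both $X_1$ and $1-X_1$ belong to $I$;
\item for $j\le m$, the masses $p_j=\mu(C_j)$ and $p'_j=\mu(1-C_j)$ satisfy $p_j>0$ and $p'_j\le p_j$.
\end{itemize}
Cells may be single points, and $m$ may be zero. A cell $C_j$ with $j\le m$ is \emph{pure} if it has a smallest element and this element carries all its mass, and \emph{impure} otherwise.
\end{definition}

When the small sizes of $\mu$ are $y_1<\dots<y_m$, we use the \emph{natural grid} $C_j=[y_j,y_{j+1})$, $j\le m$, where $y_{m+1}=1/2$. It has no impure cell.

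Fix a grid and two parameters $\alpha>0$ and $\sigma\ge1$. Set $S_{m+1}=s_{m+1}=\sigma$ and, for $j\le m$,
\[
S_j=\Bigl(1+\frac{p_j}{\alpha}\Bigr)S_{j+1},\qquad s_j=S_j-S_{j+1}=\frac{p_jS_{j+1}}{\alpha}.
\]
Thus $S_j=s_j+\dots+s_{m+1}$. Since $p_i/S_i=\alpha/S_{i+1}-\alpha/S_i$, we have
\begin{equation}\label{eq:telescope}
\sum_{i=i_0}^{j}p_i\,\frac{s_j}{S_i}=p_j-\alpha\,\frac{s_j}{S_{i_0}},\qquad 1\le i_0\le j\le m.
\end{equation}

Let $Z_j=Z_j(t)$ be the number of bins whose gap lies in $C_j$. With $q(u)=\min\{1,(2-u)^+\}$, define
\[
V_t=(1-Z_{m+1})+\sum_{j=1}^m\ \sum_{l>Z_j}q(l/s_j),
\]
where $l$ runs over the integers. This is a non-increasing function of each $Z_j$, which measures how far the counts fall short of the profile $(s_j)$. As $q$ is non-increasing and has integral $3/2$ on $[0,\infty)$, Lemma \ref{lem:one} gives
\begin{equation}\label{eq:Vbound}
0\le V_t\le1+\tfrac32(S_1-\sigma)\le2S_1 .
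\end{equation}

\subsection{Drift inequality}

\begin{lemma}\label{lem:drift}
Let
\[
\beta=\alpha\Bigl(1+\sum_{j=2}^{m+1}\frac1{S_j}\Bigr)+\frac1\alpha\sum_{i:\ C_i\text{ impure}}p_i^2 .
\]
\begin{enumerate}
\item[(i)] We have $\E[V_{t+1}-V_t\mid\F_t]\le-a_t+\beta$.
\item[(ii)] Suppose that $m\ge2$, that no cell is impure and that $p'_1=0$. If the number $Z=Z_1+\dots+Z_{m+1}$ is positive, then
\[
\E[V_{t+1}-V_t\mid\F_t]\le-a_t+\beta-p_1\Bigl(1-\frac{2S_1}{Z}\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
All probabilities are conditional on $\F_t$. Put $\varphi_j=1-q(Z_j/s_j)$ for $j\le m$, and $\varphi_{m+1}=0$.

\medskip\noindent
\underline{Step 1}: we bound the increments. An item of size $1$ does not change $V$. If the item joins a bin with gap in $C_j$, we first remove this bin from the count, which increases $V$ by $1-\varphi_j$. We then put it back with its new gap, which cannot increase $V$. If the item opens a bin with gap in $C_j$, $j\le m$, then $V$ changes by
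\[
-q\bigl((Z_j+1)/s_j\bigr)\le-1+\varphi_j+1/s_j,
\]
and this event has probability at most $p'_j$. If it opens a bin with gap in $C_{m+1}$, then $V$ changes by $-1$.

Let $o_j$ be the probability that the item joins a bin with gap in $C_j$. The $o_j$ add up to $\mu((0,M_t])$, and the probability of opening a bin with gap in some cell is $\mu((M_t,1))$. Moreover $p'_j/s_j\le\alpha/S_{j+1}$. Hence
\begin{equation}\label{eq:step1}
\E[V_{t+1}-V_t\mid\F_t]\le-a_t+\sum_{j=1}^m\frac{\alpha}{S_{j+1}}+\sum_{j=1}^m\varphi_j(p'_j-o_j).
\end{equation}
Let $A_\theta=\{j\le m:Z_j>\theta s_j\}$. Since $\varphi_j$ is the length of the set $\{\theta\in[1,2]:j\in A_\theta\}$, the last sum in \eqref{eq:step1} equals
\begin{equation}\label{eq:levels}
\int_1^2\bigl(p'(A_\theta)-o(A_\theta)\bigr)\,d\theta .
\end{equation}

\medskip\noindent
\underline{Step 2}: we prove (i). Fix $\theta\in[1,2]$, write $A=A_\theta$, and call $A$-bin a bin whose gap lies in a cell indexed by $A$. We have $Z_j\le\theta s_j$ for all $j\notin A$. This includes $j=m+1$, by Lemma \ref{lem:one} and because $\sigma\ge1$.

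Consider an item with size in $C_i$, $i\le m$. Let $J=\{j\in A:j\ge i\}$ if $C_i$ is pure, and $J=\{j\in A:j>i\}$ otherwise. Almost surely, the item fits in every bin of the cells indexed by $J$, and so in at least $\theta s(J)$ $A$-bins. The bins where it fits that are not $A$-bins lie in cells $j\ge i$ with $j\notin A$, so there are at most $\theta(S_i-s(J))$ of them. The item therefore joins an $A$-bin with probability at least $s(J)/S_i$. We sum over $i$, and use \eqref{eq:telescope} with $i_0=1$ and the bound $s_i/S_i\le p_i/\alpha$:
\[
o(A)\ge\sum_{j\in A}\sum_{i=1}^jp_i\frac{s_j}{S_i}-\sum_{i:\ C_i\text{ impure}}p_i\frac{s_i}{S_i}\ \ge\ p(A)-\alpha-\frac1\alpha\sum_{i:\ C_i\text{ impure}}p_i^2 .
\]
As $p'(A)\le p(A)$, assertion (i) follows from \eqref{eq:step1} and \eqref{eq:levels}.

\medskip\noindent
\underline{Step 3}: we prove (ii). An item of $C_1$ now fits in all the $Z$ bins, and at most $\theta S_1\le2S_1$ of them are not $A$-bins. For the items of the other cells we argue as in Step 2, using \eqref{eq:telescope} with $i_0=2$. Since $p'_1=0$, this gives
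\[
o(A)\ge p_1\Bigl(1-\frac{2S_1}Z\Bigr)+\sum_{j\in A,\,j\ge2}\Bigl(p_j-\alpha\frac{s_j}{S_2}\Bigr)\ge p_1\Bigl(1-\frac{2S_1}Z\Bigr)+p'(A)-\alpha,
\]
and we conclude in the same way.
\end{proof}

For a symmetric law, \eqref{eq:driftW} and Lemma \ref{lem:drift}(i) show that $2W_t+V_t$ has drift at most $\beta$. In view of \eqref{eq:Vbound}, we obtain for every grid, every $\alpha>0$ and every $\sigma\ge1$ that
\begin{equation}\label{eq:master}
\max_{t\le n}\E W_t\le S_1+\frac{n\beta}2 .
\end{equation}

\subsection{Concluding the proof}
As $W_t\le t$, we may assume that $n$ is large. Let $L=\ln n$, define $\alpha\le1$ by $1/(2\alpha)=L-6\ln L$, and take $\sigma=\alpha^{-4}$.

Consider those of the quantiles $\min\{y:\mu((0,y])\ge l\alpha^3\}$, $l=1,2,\dots$, that are less than $1/2$. There are at most $\alpha^{-3}/2$ of them, because $\mu((0,1/2))\le1/2$. They split $(0,1/2)$ into single points and open intervals, and each of these intervals has mass at most $\alpha^3$. Discard the pieces of mass zero that precede all pieces of positive mass, and merge every other piece of mass zero into the nearest piece of positive mass on its left. By symmetry, the resulting intervals form a grid together with $[1/2,1)$. It has $m\le2\alpha^{-3}$, and its impure cells have mass at most $\alpha^3$. Consequently
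\[
\beta\le\alpha\Bigl(1+\frac m\sigma\Bigr)+\frac{\alpha^2}2\le\alpha+3\alpha^2,\qquad S_1\le\sigma e^{1/(2\alpha)}\le\frac{16\,n}{L^2}.
\]
The right-hand side of \eqref{eq:master} is thus at most $n/(4L-24\ln L)+O(n/L^2)$, with an absolute constant. This proves the proposition. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

The lower bound has three ingredients. The gaps left by imperfect fits are charged to the waste. Bins with a gap close to the largest small size are present most of the time. When they are present, the fit cannot be too good on average.

\subsection{Residual gaps}
Fix $\delta\in(0,1/2]$, and define on $[0,1]$
\[
f(x)=\min(x,\delta),\qquad h(x)=f(x)+(x-1+\delta)^+,\qquad \xi(x)=h(x)-2\delta x .
\]
The function $f$ is subadditive, $f(x)\le h(x)\le x$, and $h(x)+h(1-x)=2\delta$. We also have $\xi(1-x)=-\xi(x)$, $\xi(1)=0$ and $|\xi|\le\delta$. In particular, $\E\xi(X_1)=0$ for every symmetric law.

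Say that item $t$ is \emph{counted} if $X_t\ge\delta$ and it joins an already open bin, whose gap $G_t$ just before is at most $1-\delta$. Let $R_t=f(G_t-X_t)$ if item $t$ is counted, and $R_t=0$ otherwise.

\begin{lemma}\label{lem:residual}
For all $n$, we have $\sum_{t=1}^nR_t\le W_n+\sum_{t=1}^n\xi(X_t)$.
\end{lemma}

\begin{proof}
Consider a bin at time $n$, with gap $g$ and set of items $K$. We claim that
\begin{equation}\label{eq:bin}
2\delta+\sum_{t\in K}R_t\le g+\sum_{t\in K}h(X_t).
\end{equation}
Suppose first that the bin holds $d\ge1$ counted items. The items that precede the first of them have total size at least $\delta$, so their $f$-values add up to at least $\delta$. The $f$-values of the counted items add up to $d\delta$. If $t'$ is the last counted item, then $R_{t'}\le g+\sum_{t\in K,\,t>t'}f(X_t)$ by subadditivity. The right-hand side of \eqref{eq:bin} is therefore at least $(d+1)\delta+R_{t'}$. As $R_t\le\delta$ for the $d-1$ other counted items, \eqref{eq:bin} follows.

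Suppose now that the bin holds no counted item. Since $g\ge h(g)$, it is enough to check that $\sum_i h(z_i)\ge2\delta$ for non-negative numbers $z_i$ of sum $1$. If they are all less than $\delta$, then $\sum_ih(z_i)=1$. Otherwise, say $z_1\ge\delta$. Then $\sum_{i>1}h(z_i)\ge f(1-z_1)=h(1-z_1)=2\delta-h(z_1)$.

Summing \eqref{eq:bin} over the bins gives $2\delta B_n+\sum_tR_t\le W_n+\sum_th(X_t)$, and it remains to use $B_n\ge\sum_tX_t$.
\end{proof}

\subsection{Wide gaps are seldom scarce}
Let $y\in(0,1/2)$ be such that
\begin{equation}\label{eq:y}
\nu:=\mu\bigl([y,1/2)\bigr)=\mu\bigl((1/2,1-y]\bigr)>0\qquad\text{and}\qquad\mu\bigl((1/2,1-2y]\bigr)=0 .
\end{equation}
The second condition is automatic if $y\ge1/4$. Call an item \emph{medium} if its size is in $[y,1/2)$, and a \emph{partner} if its size is in $(1/2,1-y]$. Let $Y_n$ be the number of medium items whose bin contains no large item at time $n$.

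Large items occupy distinct bins. The other bins contain all the items of size $1/2$ and these $Y_n$ medium items. So, if $\chi(x)$ equals $0$, $1/2$ or $1$ according to whether $x<1/2$, $x=1/2$ or $x>1/2$, then $B_n\ge\sum_t\chi(X_t)+yY_n$. In other words,
\begin{equation}\label{eq:Y}
yY_n\le W_n+\sum_{t=1}^n\bigl(X_t-\chi(X_t)\bigr).
\end{equation}
For a symmetric law the terms of the last sum are centered, and thus $\E Y_n\le\E W_n/y$.

\begin{lemma}\label{lem:scarce}
Under \eqref{eq:y}, for every real $\Lambda\ge1$,
\[
\sum_{t=0}^{n-1}\P\bigl(N_t(y)<\Lambda\bigr)\le\frac{73\,\Lambda\,(\Lambda+\E Y_n)}{\nu}.
\]
\end{lemma}

\begin{proof}
Let $T=\lceil72\Lambda^2/\nu\rceil$ and $0\le t\le n-T$. Among the items $t+1,\dots,t+T$, let $D$ be the number of medium items minus the number of partners, and let $Y^{(t)}$ be the number of items that contribute to $Y_n$.

Take a medium item of this window that shares its bin with a large item at time $n$. The large item is a partner, and by \eqref{eq:y} the bin almost surely has no room for a second medium item. If the partner arrived before the window, then the bin is one of those counted by $N_t(y)$. If it arrived after the window, then the bin had gap greater than $1/2$ at time $t+T$, and by Lemma \ref{lem:one} there is at most one such bin. It follows that
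\[
Y^{(t)}\ge\bigl(D-N_t(y)-1\bigr)^+ .
\]
The variable $D$ is independent of $\F_t$, and is a sum of $T$ independent symmetric variables with values in $\{-1,0,1\}$. Its variance is $v=2\nu T\ge144\Lambda^2$, and $\E D^4\le v+3v^2\le4v^2$. By H\"older's inequality,
\[
\E D^+=\frac{\E|D|}2\ge\frac{v^{3/2}}{2(\E D^4)^{1/2}}\ge\frac{\sqrt v}4\ge3\Lambda .
\]
On the event $\{N_t(y)<\Lambda\}$ we have $Y^{(t)}\ge D^+-2\Lambda$. Hence $\E Y^{(t)}\ge\Lambda\,\P(N_t(y)<\Lambda)$. Each item belongs to at most $T$ windows, and at most $T$ values of $t<n$ have been left out. The sum in the statement is thus at most $T+T\,\E Y_n/\Lambda$, and $T\le73\Lambda^2/\nu$.
\end{proof}

\subsection{The mean residual gap}

\begin{lemma}\label{lem:mean}
Let $t<n$, and write $N=N_t$.
\begin{enumerate}
\item[(i)] Suppose that the small sizes of $\mu$ are $y_1<\dots<y_m$, with $m\ge2$, and that each has mass at least $p$. Take $\delta=\min\{y_1,y_2-y_1,\dots,y_m-y_{m-1}\}$. On the event $\{N(y_m)\ge1\}$,
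\[
\E[R_{t+1}\mid\F_t]\ge\delta p\,(m-1)\left(\frac{N(y_m)}{N(y_1)}\right)^{1/(m-1)}.
\]
\item[(ii)] Let $\mu$ be any law, $\delta\in(0,1/2]$, $u\ge\delta$, $\ell>0$ and $\Lambda>1$. On the event $\{N(u+\ell+\delta)\ge\Lambda\}$,
\begin{equation}\label{eq:mean1}
\E[R_{t+1}\mid\F_t]\ge\Bigl(1-\frac1\Lambda\Bigr)\int_0^\delta\int_{(u,u+\ell]}\frac{N(x+z)}{N(x)}\,\mu(dx)\,dz,
\end{equation}
and, for $0<z\le\delta$,
\begin{equation}\label{eq:mean2}
\int_u^{u+\ell}\frac{N(x+z)}{N(x)}\,dx\ge\ell\,n^{-z/\ell}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) All sizes are at least $\delta$, so every item that joins an open bin is counted. An item of size $y_j$, $j<m$, joins a bin with gap at least $y_{j+1}$ with probability $N(y_{j+1})/N(y_j)$, and then $R_{t+1}=\delta$. We sum over $j$ and apply the inequality of arithmetic and geometric means.

(ii) Given that $X_{t+1}=x\in(u,u+\ell]$, and for $0<z\le\delta$, we have $R_{t+1}\ge z$ whenever the chosen gap lies in $[x+z,1-\delta]$. By Lemma \ref{lem:one}, at least $N(x+z)-1\ge(1-1/\Lambda)N(x+z)$ of the $N(x)$ possible bins have this property. Integrating over $z$ gives \eqref{eq:mean1}. Next, $1\le N\le n$ on $(0,u+\ell+\delta]$, so that
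\[
\int_u^{u+\ell}\ln\frac{N(x+z)}{N(x)}\,dx=\int_{u+\ell}^{u+\ell+z}\ln N(x)\,dx-\int_u^{u+z}\ln N(x)\,dx\ge-z\ln n .
\]
Jensen's inequality then gives \eqref{eq:mean2}.
\end{proof}

\subsection{The upper bound}
Until the end of this section, we work along a sequence of pairs $(n,k)$ with $\min(n,k)\to\infty$, and $\mu$ is as in Theorem \ref{thm:sharp}. Write $L=\ln n$ and $w=w(n,k)$. If $k<\infty$, let $m=\lceil k/2\rceil-1$ and $r=n^{1/(m+1)}$, and let $p\in\{1/k,1/(k-1)\}$ be the mass of each size. By passing to subsequences, different ranges of $k$ can be treated separately. We first show that
\begin{equation}\label{eq:sharpupper}
\max_{t\le n}\E W_t\le(1+o(1))\,w .
\end{equation}

If $k>L^2$, then $w\sim n/(4L)$ and Proposition \ref{prop:upper} applies. If $k\le L^2$, define $\rho$ by $\rho^{m+1}=np/k^2$, so that $\rho>1$ for large $n$. Take the natural grid, with $\alpha=p/(\rho-1)$ and $\sigma=k\rho/(\rho-1)$. Then $S_j=\sigma\rho^{m+1-j}$, whence $\beta\le\alpha(1+1/k)$ and $S_1=n\alpha/k$. By \eqref{eq:master},
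\[
\max_{t\le n}\E W_t\le\Bigl(1+\frac3k\Bigr)\frac{np}{2(\rho-1)}.
\]
We have $0\le\ln r-\ln\rho\le(3\ln k)/(m+1)$. This bound tends to zero, and is negligible with respect to $\ln r=L/(m+1)$. So $\rho-1\sim r-1$ by \eqref{eq:elem}, which proves \eqref{eq:sharpupper}.

\subsection{Concluding the proof}
We will choose $\delta$ and events $\Gamma_t\in\F_t$ such that
\begin{enumerate}
\item[(a)] $\sum_{t<n}\P(\Gamma_t^c)=o(n)$;
\item[(b)] $\E[R_{t+1}\mid\F_t]\ge(1-o(1))\,w/n$ on $\Gamma_t$, with a deterministic $o(1)$ that does not depend on $t<n$;
\item[(c)] $\delta\sqrt n=o(w)$.
\end{enumerate}
This is enough. Indeed, the sums $\sum_{t\le n}\xi(X_t)$ and $\sum_{t\le n}(R_t-\E[R_t\mid\F_{t-1}])$ are martingales with increments bounded by $\delta$, so their $L^1$ norms are at most $\delta\sqrt n$. Lemma \ref{lem:residual} and (a)--(c) then give $\E(w-W_n)^+=o(w)$. With \eqref{eq:sharpupper}, we get
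\[
\E|W_n-w|=\E(W_n-w)+2\,\E(w-W_n)^+\le o(w).
\]

\medskip\noindent
\underline{Case 1}: $k\le L^{3/4}$. Here $r\ge\exp(L^{1/4})$, so $r/k\to\infty$ and $w\sim n/(2kr)$. Take $\delta=1/k$. Since $r\le n^{1/3}$ for $k\ge5$, condition (c) holds. Let
\[
\Gamma_t=\bigl\{N_t(m/k)\ge r/k\bigr\}\cap\bigl\{N_t(1/k)\le kn/r\bigr\}.
\]
Apply Lemma \ref{lem:scarce} with $y=m/k\ge1/4$, $\nu=p$ and $\Lambda=r/k$. By \eqref{eq:sharpupper} we have $\E Y_n=O(n/(kr))$, so the first event fails on average for $O(r^2/k+n/k)=O(n/k)$ values of $t<n$. Also $\E N_t(1/k)\le k\,\E W_t=O(n/r)$, so the second event fails with probability $O(1/k)$. This proves (a). On $\Gamma_t$ we have
\[
\frac{N_t(m/k)}{N_t(1/k)}\ge\frac{r^2}{k^2n}=k^{-2}r^{1-m}.
\]
Lemma \ref{lem:mean}(i) now yields (b):
\[
\E[R_{t+1}\mid\F_t]\ge\frac{m-1}{k^2}\cdot\frac{k^{-2/(m-1)}}{r}\sim\frac1{2kr}.
\]

\medskip\noindent
\underline{Case 2}: $L^{3/4}<k\le\infty$. Let $\delta$ be $L^{-1/2}$ rounded up to a multiple of $1/k$, and let $y$ be $1/2-\delta$ rounded down to a multiple of $1/k$. There is no rounding if $k=\infty$. Then $\delta\sim L^{-1/2}$, and \eqref{eq:y} holds for large $n$, with $\nu\ge\delta$. Take $\Lambda=L^{1/4}$ and $\Gamma_t=\{N_t(y)\ge\Lambda\}$. Proposition \ref{prop:upper} gives $\E Y_n=O(n/L)$. So Lemma \ref{lem:scarce} shows that $\sum_{t<n}\P(\Gamma_t^c)=O(nL^{-1/4})$, which is (a).

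We apply Lemma \ref{lem:mean}(ii) with $u=\delta$ and $\ell=y-2\delta=1/2-O(\delta)$. If $k=\infty$, we obtain on $\Gamma_t$
\[
\E[R_{t+1}\mid\F_t]\ge\Bigl(1-\frac1\Lambda\Bigr)\frac{\ell^2}{L}\bigl(1-n^{-\delta/\ell}\bigr)\sim\frac1{4L}.
\]
This is (b), and (c) is clear.

If $k<\infty$, the function $N_t$ is constant on each interval $((j-1)/k,j/k]$, and $p\ge1/k$. Hence, for $z\in((d-1)/k,d/k]$, the inner integral in \eqref{eq:mean1} is at least the left-hand side of \eqref{eq:mean2} taken at $z=d/k$. On $\Gamma_t$ we thus have
\[
\E[R_{t+1}\mid\F_t]\ge\Bigl(1-\frac1\Lambda\Bigr)\frac\ell k\sum_{d=1}^{k\delta}n^{-d/(k\ell)}=\Bigl(1-\frac1\Lambda\Bigr)\frac{\ell\,(1-n^{-\delta/\ell})}{k\,(e^{L/(k\ell)}-1)} .
\]
Let $v=\ln r=L/(m+1)$, so that $v\le2L^{1/4}$. We have $L/(k\ell)=(1+O(\delta))v$ and $\delta v\to0$. By \eqref{eq:elem}, the last expression is asymptotic to $1/(2k(r-1))=w/n$, which is (b). Finally, $k(r-1)\le kve^v\le2L\exp(2L^{1/4})$, so that $w\ge n^{1-o(1)}$ and (c) holds. \qed

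\section{Remaining proofs}\label{sec:remaining}

\subsection{Fixed symmetric laws}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
In this proof, constants may depend on $\mu$. By Lemma \ref{lem:residual} and symmetry, $\E W_n\ge\sum_{t\le n}\E R_t$ for every choice of $\delta$.

(i) Let $y_1<\dots<y_m$ be the small sizes, and $r=n^{1/(m+1)}$. For the natural grid with $\alpha=1/r$ and $\sigma=1$, we have $\beta\le(m+1)/r$ and $S_1\le(2r)^m$. So \eqref{eq:master} gives
\begin{equation}\label{eq:finiteupper}
\max_{t\le n}\E W_t=O(n/r).
\end{equation}

We turn to the lower bound. By \eqref{eq:Y}, $W_n$ is at least the positive part of $\sum_t(\chi(X_t)-X_t)$. The terms of this sum are independent, identically distributed, bounded, centered and non-degenerate. Hence $\E W_n=\Omega(\sqrt n)$, which settles the case $m=1$. For $m\ge2$ and a fixed $\eta\in(0,1)$, let
\[
\Gamma_t=\bigl\{N_t(y_m)\ge\eta r\bigr\}\cap\bigl\{N_t(y_1)\le n/(\eta r)\bigr\}.
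\]
The point $y=y_m$ satisfies \eqref{eq:y}. As soon as $\eta r\ge1$, Lemma \ref{lem:scarce}, Markov's inequality and \eqref{eq:finiteupper} show that
\[
\sum_{t<n}\P(\Gamma_t^c)=O(\eta^2r^2+\eta n)=O(\eta n),
\]
with a constant that does not depend on $\eta$. Choose $\eta$ so that this is at most $n/2$. On $\Gamma_t$ we have $N_t(y_m)/N_t(y_1)\ge\eta^2r^{1-m}$, and Lemma \ref{lem:mean}(i) gives $\E[R_{t+1}\mid\F_t]=\Omega(1/r)$. Therefore $\E W_n=\Omega(n/r)$.

(ii) The upper bound is Proposition \ref{prop:upper}. By symmetry, $\mu$ dominates $c$ times Lebesgue measure on some interval $(u,u')$, with $c>0$ and $0<u<u'<1/2$. Let $b$ be the supremum of the support of the restriction of $\mu$ to $(0,1/2)$, and choose $y$ with $\max(u,b/2)<y<b$. Then \eqref{eq:y} holds. Fix $\ell>0$ and $\delta\in(0,u]$ such that $u+\ell+\delta\le\min(u',y)$. By Lemma \ref{lem:scarce} and Proposition \ref{prop:upper}, we have $\sum_{t<n}\P(N_t(y)<2)=o(n)$. On the event $\{N_t(y)\ge2\}$, Lemma \ref{lem:mean}(ii) gives
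\[
\E[R_{t+1}\mid\F_t]\ge\frac{c\,\ell}2\int_0^\delta n^{-z/\ell}\,dz=\Omega\Bigl(\frac1{\ln n}\Bigr),
\]
and it remains to sum over $t$.
\end{proof}

\subsection{The stable family}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Each size has mass $p=1/(k-2)$, and the small sizes are $1/k,\dots,m/k$, with $m\ge2$. In this proof, constants are absolute.

\medskip\noindent
\underline{Step 1}: we prove the upper bound. For the natural grid, $p'_1=0$ and $p'_j=p$ for $2\le j\le m$. Take $\alpha=2p/(k+2)$ and $\sigma=2k$. Then $S_j=2k(k/2+2)^{m+1-j}$, so that
\[
S_1\le2e^2k\Bigl(\frac k2\Bigr)^m,\qquad\beta\le\frac{2p}{k+2}\Bigl(1+\frac1k\Bigr).
\]
Let $\kappa=p/(k(k+2))\ge k^{-3}$. Since $\gamma-p=-2p/k$, we have $\gamma-p+\beta\le-2\kappa$. Put $Q_t=2W_t+V_t$ and $H=(4k(k+2)+2)S_1$. The number $Z$ of Lemma \ref{lem:drift}(ii) counts all the bins that are not full, so $Z\ge W_t$. If $Q_t\ge H$, then $Z\ge2k(k+2)S_1$ by \eqref{eq:Vbound}. In that case, \eqref{eq:driftW} and Lemma \ref{lem:drift}(ii) give
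\[
\E[Q_{t+1}-Q_t\mid\F_t]\le-2\kappa+\frac{2pS_1}{Z}\le-\kappa .
\]

We now follow the exponential moment argument of \cite{Haj82}. The increments of $W$ and $V$ lie in $[-1,1]$, so $|Q_{t+1}-Q_t|\le3$. Let $\zeta=\kappa/18$. As $e^x\le1+x+x^2$ for $|x|\le1$, we have
\[
\E\bigl[e^{\zeta(Q_{t+1}-Q_t)}\mid\F_t\bigr]\le1-\zeta\kappa/2\qquad\text{on }\{Q_t\ge H\}.
\]
On the complementary event, $e^{\zeta(Q_{t+1}-H)}\le2$. The numbers $b_t=\E e^{\zeta(Q_t-H)}$ therefore satisfy $b_0\le1$ and $b_{t+1}\le(1-\zeta\kappa/2)b_t+2$. It follows that
\begin{equation}\label{eq:expmoment}
\sup_t\ \E e^{\zeta(Q_t-H)}\le\frac4{\zeta\kappa}.
\end{equation}
By Jensen's inequality, $\sup_t\E W_t\le H+O(k^3\ln k)=O\bigl(k^3(k/2)^m\bigr)$.

\medskip\noindent
\underline{Step 2}: we show that the limit exists. The numbers of bins with gaps $1/k,\dots,(k-1)/k$ form a Markov chain, started from zero. From any state, a run of items of size $1/k$ leads to zero, so the chain is irreducible on the set of states that it can reach. It is aperiodic, because both sequences of sizes $(2/k,1-2/k)$ and $(1/k,1/k,1-2/k)$ lead from zero to zero. The sublevel sets of the waste are finite, so \eqref{eq:expmoment} shows that the laws of the chain are tight, and also that the $W_t$ are uniformly integrable. The chain is thus positive recurrent, and $\E W_n\to\E_\infty W$, where the subscript $\infty$ refers to the stationary law.

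\medskip\noindent
\underline{Step 3}: we prove the lower bound. Since $\E_\infty W>0$ for each $k$, we may assume that $k$ is large. Take $\delta=1/k$ and $y=m/k\ge1/4$, so that \eqref{eq:y} holds with $\nu=p$. The sizes other than $1/k$ are placed symmetrically about $1/2$. Hence
\[
\E\xi(X_1)=p\,\xi(1/k)=\frac1{k^2},\qquad\E\bigl[X_1-\chi(X_1)\bigr]=\frac pk .
\]
By \eqref{eq:Y}, $\E Y_n\le4\,\E W_n+4np/k$. Let $\Gamma=\{N(y)\ge1\}$. We apply Lemma \ref{lem:scarce} with $\Lambda=1$, divide by $n$ and let $n\to\infty$. This gives
\[
\P_\infty(\Gamma)\ge1-\frac{292}k .
\]
In the same way, Lemmas \ref{lem:residual} and \ref{lem:mean}(i) give
\[
\frac{p\,(m-1)}k\ \E_\infty\Bigl[N(1/k)^{-1/(m-1)};\ \Gamma\Bigr]\le\frac1{k^2}.
\]
By Jensen's inequality conditionally on $\Gamma$, this expectation is at least
\[
\P_\infty(\Gamma)^{m/(m-1)}\bigl(\E_\infty N(1/k)\bigr)^{-1/(m-1)}.
\]
Using $p\ge1/k$ and $k/2-2\le m-1\le k/2$, we conclude that
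\[
\E_\infty W\ge\frac{\E_\infty N(1/k)}k\ge\frac{(m-1)^{m-1}}k\Bigl(1-\frac{292}k\Bigr)^m\ge c\,k^{-2}\Bigl(\frac k2\Bigr)^m .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM00} S. Albers and M. Mitzenmacher. Average-case analyses of First Fit and Random Fit bin packing. \emph{Random Structures Algorithms} 16 (2000), 240--259.

\bibitem{BMMR21} J. Begeot, I. Marcovici, P. Moyal and Y. Rahme. A general stochastic matching model on multigraphs. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 18 (2021).

\bibitem{BJLMM84} J. L. Bentley, D. S. Johnson, F. T. Leighton, C. C. McGeoch and L. A. McGeoch. Some unexpected expected behavior results for bin packing. \emph{Proc. 16th ACM Symposium on Theory of Computing} (1984), 279--288.

\bibitem{BGM13} A. Bu\v{s}i\'c, V. Gupta and J. Mairesse. Stability of the bipartite matching model. \emph{Adv. in Appl. Probab.} 45 (2013), 351--378.

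\bibitem{CCG02} E. G. Coffman, Jr., C. Courcoubetis, M. R. Garey, D. S. Johnson, P. W. Shor, R. R. Weber and M. Yannakakis. Perfect packing theorems and the average-case behavior of optimal and online bin packing. \emph{SIAM Rev.} 44 (2002), 95--108.

\bibitem{CJSW97} E. G. Coffman, Jr., D. S. Johnson, P. W. Shor and R. R. Weber. Bin packing with discrete item sizes, part II: tight bounds on First Fit. \emph{Random Structures Algorithms} 10 (1997), 69--101.

\bibitem{Haj82} B. Hajek. Hitting-time and occupation-time bounds implied by drift analysis with applications. \emph{Adv. in Appl. Probab.} 14 (1982), 502--525.

\bibitem{JDUGG74} D. S. Johnson, A. Demers, J. D. Ullman, M. R. Garey and R. L. Graham. Worst-case performance bounds for simple one-dimensional packing algorithms. \emph{SIAM J. Comput.} 3 (1974), 299--325.

\bibitem{KM02} C. Kenyon and M. Mitzenmacher. Linear waste of Best Fit bin packing on skewed distributions. \emph{Random Structures Algorithms} 20 (2002), 441--464.

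\bibitem{KRS98} C. Kenyon, Y. Rabani and A. Sinclair. Biased random walks, Lyapunov functions, and stochastic analysis of Best Fit bin packing. \emph{J. Algorithms} 27 (1998), 218--235.

\bibitem{LS89} F. T. Leighton and P. W. Shor. Tight bounds for minimax grid matching with applications to the average case analysis of algorithms. \emph{Combinatorica} 9 (1989), 161--187.

\bibitem{Lue82} G. S. Lueker. An average-case analysis of bin packing with uniformly distributed item sizes. Technical Report 181, University of California, Irvine, 1982.

\bibitem{MM16} J. Mairesse and P. Moyal. Stability of the stochastic matching model. \emph{J. Appl. Probab.} 53 (2016), 1064--1077.

\bibitem{Sho86} P. W. Shor. The average-case analysis of some on-line algorithms for bin packing. \emph{Combinatorica} 6 (1986), 179--200.

\bibitem{SZ15} A. L. Stolyar and Y. Zhong. Asymptotic optimality of a greedy randomized algorithm in a large-scale service system with general packing constraints. \emph{Queueing Syst.} 79 (2015), 117--143.

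\end{thebibliography}

\end{document}
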